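\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\abs}[1]{\lvert #1\rvert}
\title{A Short Proof That Every Cubic Graph\\ Admits a 2-Quasi-Bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short constructive proof that every subcubic graph of even order, and hence every cubic graph, has a 2-quasi-bisection. This theorem is due to Mamleev and Shapko and, independently, to Hao, Luo and M\'a\v{c}ajov\'a. We start from any two-colouring with monochromatic components of order at most two and reverse it along greedily chosen paths, leaving at most three vertices uncoloured at any time. The imbalance changes by one at each step, so it passes through zero. Colouring the remaining vertices at that moment gives imbalance at most three, and parity lowers this to two. The proof is self-contained and yields a linear-time algorithm.
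\end{abstract}

\section{Introduction}
Throughout, graphs are finite and simple. Cubic means that all degrees equal three, and subcubic that none exceeds three. A \emph{colouring} of $G$ is a map $h:V(G)\to\{-1,+1\}$, and its \emph{imbalance} is
\begin{equation}\label{eq:imbalance}
 D(h)=\sum_{v\in V(G)}h(v).
\end{equation}
A \emph{defect} is a vertex that shares its colour with two or more of its neighbours. A colouring is \emph{admissible} if it has no defect, that is, if no monochromatic component has more than two vertices. If also $\abs{D(h)}\leq2$, it is a \emph{2-quasi-bisection}.

The existence of a 2-quasi-bisection in every cubic graph was conjectured by Ban and Linial \cite[Conjecture 3]{BL} and, in the present language, by Esperet, Mazzuoccolo and Tarsi \cite[Conjecture 10]{EMT}. After partial results in \cite{LHLZ,DN,THLZ}, Mamleev and Shapko \cite{MS} proved the conjecture by packing even cycles and analysing weighted cacti. Hao, Luo and M\'a\v{c}ajov\'a \cite{HLM} independently found a shorter proof, which compares the different ways of removing the defects from an arbitrary colouring. We keep two ideas from these papers: repairing a defect by a chain of flips, and following the imbalance between a colouring and its negative. The new ingredient is to leave a few vertices uncoloured along the way, in an order that prevents later repairs from undoing earlier work. This replaces both the analysis of cacti and the comparison of repairs.

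\begin{theorem}[Main theorem; \cite{MS,HLM}]\label{thm:main}
If $G$ is a cubic graph, possibly disconnected or with bridges, then $G$ has a 2-quasi-bisection.
\end{theorem}
As in \cite{MS}, it is obtained from a more general statement.
\begin{theorem}[\cite{MS,HLM}]\label{thm:subcubic}
If $G$ is subcubic and $\abs{V(G)}$ is even, then $G$ has a 2-quasi-bisection.
\end{theorem}
The Petersen graph shows that one cannot ask for $D(h)=0$ \cite{BL}. For exact bisections under additional hypotheses, see \cite{F} and the work of Liu discussed there.

The proof has three steps. First, an uncoloured vertex can always be coloured, and admissibility restored, with a net change of exactly one in the imbalance (Section~\ref{sec:repair}). Second, given an admissible colouring $g$, the vertices can be ordered so that, once an initial segment is coloured as in $g$, at most two of its vertices can ever be defects (Section~\ref{sec:order}). Third, we turn $-g$ into $g$ in this order, keeping the exceptional vertices uncoloured, and stop when the imbalance is zero (Section~\ref{sec:mainproof}). No result of the cited papers is used.

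\section{Partial colourings and defect repair}\label{sec:repair}
From now on $G$ is a subcubic graph on $n$ vertices. A \emph{partial colouring} is a map $h:V(G)\to\{-1,0,+1\}$, with imbalance given by \eqref{eq:imbalance}. A vertex of value $0$ is \emph{blank}. It has no colour, so it is not a defect and lies on no monochromatic edge. As before, $h$ is admissible if it has no defect.

To \emph{erase} a coloured vertex is to make it blank. This preserves admissibility and changes $D$ by $\pm1$. To \emph{flip} a vertex is to negate its colour. To \emph{fill} a blank vertex $z$ with a colour $s$ is to give $z$ the colour $s$ and then to flip defects, one at a time, until none is left.

\begin{lemma}[Filling]\label{lem:fill}
Let $h$ be an admissible partial colouring, let $z$ be blank, and let $s$ be a colour that occurs on at most one neighbour of $z$. Then filling $z$ with $s$ ends in an admissible partial colouring of imbalance $D(h)\pm1$.
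\end{lemma}
\begin{proof}
Flipping a defect destroys at least two monochromatic edges and creates at most one, so the process ends. Let $x$ denote the vertex most recently coloured or flipped, and $t$ its new colour. We claim that at every stage
\begin{quote}
the imbalance is $D(h)+t$, the vertex $x$ has at most one neighbour of colour $t$, and only this neighbour can be a defect.
\end{quote}
This holds at the start, with $x=z$ and $t=s$. If it holds and there is a defect $y$, then $y$ is the only defect and has colour $t$. Flipping $y$ gives it colour $-t$ and makes the imbalance $D(h)-t$. As $y$ has at least two neighbours of colour $t$, it has at most one of colour $-t$, and only that neighbour can now be a defect. So the claim persists, and the lemma follows.
\end{proof}

Since $z$ has at most three neighbours, a colour $s$ as in the lemma always exists. Thus every blank vertex can be filled. In particular, starting with all vertices blank, we see that $G$ has an admissible colouring.

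\section{Ordering by maximal paths}\label{sec:order}
Fix an admissible colouring $g$, and let $H$ be the spanning subgraph of $G$ formed by the edges whose ends have different colours in $g$. For $U\subseteq V(G)$, call a vertex $v\in U$ \emph{safe in $U$} if all its neighbours in $G$, with at most one exception, are $H$-neighbours of $v$ lying in $U$. The other vertices of $U$ are \emph{unsafe}. A safe vertex stays safe when $U$ grows. Each of the following conditions makes $v\in U$ safe:
\begin{itemize}
\item[(S1)] two $H$-neighbours of $v$ lie in $U$ (because $G$ is subcubic);
\item[(S2)] all $H$-neighbours of $v$ lie in $U$ (because $g$ is admissible).
\end{itemize}

\begin{lemma}[Ordering]\label{lem:order}
The vertices of $G$ can be ordered so that every initial segment has at most two unsafe vertices.
\end{lemma}
\begin{proof}
Take a path of $H$, possibly a single vertex, that cannot be extended at either end. Delete its vertices and repeat in what remains of $H$ until nothing is left. List the paths in the order chosen, each from one end to the other.

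Let $U$ be a nonempty initial segment, and let $P$ be the path containing its last vertex. On a path chosen before $P$, the inner vertices satisfy (S1), and the ends satisfy (S2) because the path could not be extended. The rest of $U$ forms a subpath of $P$, whose inner vertices satisfy (S1). Only the ends of this subpath can be unsafe.
\end{proof}

\section{Proof of the main theorem}\label{sec:mainproof}
\subsection{The passage from $-g$ to $g$}
\begin{lemma}[Sweeping]\label{lem:sweep}
Let $g$ be an admissible colouring, and let $v_1,\ldots,v_n$ be an ordering of $V(G)$ in which every initial segment has at most $k$ unsafe vertices. Then $G$ has an admissible colouring $f$ with $\abs{D(f)}\leq k+1$.
\end{lemma}
\begin{proof}
Start with the admissible colouring $-g$ and with $U=\varnothing$. For $i=1,\ldots,n$, perform the following round.
\begin{itemize}
\item[(a)] Erase $v_i$ and add it to $U$.
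\item[(b)] While some blank vertex $z$ is safe in $U$, fill $z$ with $g(z)$.
\end{itemize}
We check that, throughout,
\begin{equation}\label{eq:invariant}
 \text{every coloured vertex $v\in U$ is safe in $U$ and has colour $g(v)$.}
\end{equation}
Step (a) preserves \eqref{eq:invariant}. Whenever \eqref{eq:invariant} holds, a safe vertex $v$ has at most one neighbour currently coloured $g(v)$, since its $H$-neighbours in $U$ are blank or coloured $-g(v)$. This shows both that Lemma~\ref{lem:fill} applies in (b) and that no vertex of $U$ is a defect. Giving $z$ the colour $g(z)$ preserves \eqref{eq:invariant}. Each ensuing flip therefore takes place outside $U$, and preserves \eqref{eq:invariant} as well.

After each round the blank vertices are exactly the unsafe vertices of $U$. Hence there are never more than $k+1$ blanks. After the last round every vertex is safe by (S2), so the final colouring is $g$.

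Each erasure and each completed filling gives an admissible partial colouring and changes the imbalance by $\pm1$. As the imbalance moves from $-D(g)$ to $D(g)$, we meet an admissible partial colouring with imbalance zero and at most $k+1$ blanks. Filling these blanks one at a time by Lemma~\ref{lem:fill}, now without regard to $g$, gives $f$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:subcubic} and~\ref{thm:main}]
Lemmas~\ref{lem:order} and~\ref{lem:sweep} give an admissible colouring $f$ with $\abs{D(f)}\leq3$. If $n$ is even, so is $D(f)$, and therefore $\abs{D(f)}\leq2$. For a cubic graph $3n=2\abs{E(G)}$, so $n$ is even.
\end{proof}

\subsection{Further consequences}
A different ordering removes the parity hypothesis and recovers \cite[Corollary 2.2]{HLM}.

\begin{corollary}\label{cor:all}
Subcubic graphs of any order have 2-quasi-bisections.
\end{corollary}
\begin{proof}
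We may assume that $G$ is connected: 2-quasi-bisections of the components can be combined one at a time, each negated if necessary to keep the total imbalance in $[-2,2]$. By Theorem~\ref{thm:subcubic} we may also assume that $n$ is odd, so that some vertex $v_1$ has degree at most two.

Choose a colouring $g$ with the fewest monochromatic edges. It is admissible, since flipping a defect would lower their number. The graph $H$ is connected, since otherwise negating $g$ on one of its components would do the same. Let $v_1,\ldots,v_n$ be the order in which a depth-first search of $H$ from $v_1$ discovers the vertices.

Let $U=\{v_1,\ldots,v_i\}$ and $j<i$. If all $H$-neighbours of $v_j$ precede it, then $v_j$ is safe in $U$ by (S2). Otherwise $v_{j+1}$ is an $H$-neighbour of $v_j$. For $j=1$ this makes $v_j$ safe, as its degree is at most two. For $j>1$ the parent of $v_j$ is a second $H$-neighbour in $U$, and (S1) applies. So only $v_i$ can be unsafe, and Lemma~\ref{lem:sweep} applies with $k=1$.
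\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:subcubic} is an $O(n)$-time algorithm. Starting with all vertices blank, it uses $n$ fillings to build $g$, and then at most $n$ erasures and $n$ further fillings. The first step of a filling creates at most one monochromatic edge, and every flip lowers their number, so there are at most $2n$ flips in all. The next defect is always adjacent to the last vertex changed, only the at most three blanks need to be tested for safety, and the paths of Lemma~\ref{lem:order} are found greedily in linear time.
\end{remark}

\begin{remark}
As observed in \cite[Corollary 15]{MS}, Theorem~\ref{thm:subcubic} also covers cubic multigraphs when admissibility is read as a bound on the orders of monochromatic components. One applies it to the underlying simple graph.
\end{remark}

\section{Correspondence with the earlier proofs}
Lemma~\ref{lem:fill} is not new in substance. It is an unweighted form of the one-defect repair in \cite[Lemma 4]{MS}, which Mamleev and Shapko relate to the switchings of \cite{THLZ}, and it amounts to the single-edge case of \cite[Lemma 3.1]{HLM}. Inverting a colouring vertex by vertex while waiting for an imbalance to vanish is the plan of \cite[Section 7]{MS}. There it is carried out along disjoint even cycles, and the uncovered vertices call for boundary models, bridge contraction and a gap theorem for cacti. The paths of Lemma~\ref{lem:order} cover every vertex, so no residue arises. The blanks take the place of the repair at two marked edges in \cite[Section 6]{MS}.

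The proof in \cite{HLM} argues by contradiction from a gap among the attainable imbalances. It bounds the effect of repairing any number of defects, and compares repairs of colourings that differ on an edge by temporarily deleting the two ends. It then shows by induction that all repair sequences from one colouring end on the same side of the gap, and propagates that side to all colourings. Here there is never more than one defect, so every repair is forced and there are no competing sequences to reconcile. The argument of \cite{HLM} does establish an additional fact, which we neither need nor reprove: consecutive attainable imbalances of a subcubic graph differ by at most four.

\paragraph{Use of AI tools.} This paper was written by an AI system. The proof relies on no computation and has not been formalized.

\end{document}
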